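\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,setspace}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cj}[2]{{}^{#1}{#2}}
\newcommand{\PU}{{\rm PU}}
\newcommand{\Sym}{{\rm Sym}}

\title[Maximal discrete subgroups]{Maximal discrete subgroups \\ beyond mixed-identity-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspace

\begin{abstract}
We show that the discrete subgroups of $\PU(LG)$ containing $G$ are uniformly discrete if and only if every normal subgroup of $G$ is i.c.c. Each such group is therefore contained in a maximal discrete subgroup. It is not enough that $G$ itself is i.c.c., as we show for $\mathbb Z/2 \wr S_\infty$. We also prove that the finitary symmetric group $S_\infty$ is a maximal discrete subgroup of $\PU(LS_\infty)$.
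\end{abstract}

\maketitle

\section{Introduction}

Since the work of Jordan and Zassenhaus \cite{Z}, discrete subgroups of Lie groups have been studied by means of the estimate
$$\|1-uvu^*v^*\| \leq 2\|1-u\|\,\|1-v\|$$
for unitaries and its relatives. It forces the short elements of a discrete group to satisfy commutator relations. If these relations can be excluded for all discrete groups containing a given one, then these groups are uniformly discrete, and Zorn's lemma provides a maximal one among them.

The estimate fails for the $2$-norm of a ${\rm II}_1$-factor. Alekseev and Thom \cite{AT} recovered a version of it for freely independent unitaries. They deduced that a mixed-identity-free (MIF) group $G$ lies in a maximal discrete subgroup of the projective unitary group $\PU(LG)$ of its group von Neumann algebra. We know of no later extension of their theorem. Its hypothesis excludes all non-trivial direct products, as well as the group $S_\infty$ of finitely supported permutations of $\mathbb N$. The natural statement to hope for would cover every group with infinite conjugacy classes (i.c.c.), that is, every $G$ for which $LG$ is a factor. They also asked when $G$ is itself maximal discrete, and noted that they could not decide this for any i.c.c.\ group.

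In this paper we determine exactly when uniform discreteness holds. By Theorem \ref{main}, the discrete subgroups of $\PU(LG)$ containing $G$ are uniformly discrete if and only if every normal subgroup of $G$ is i.c.c. Hence all such groups lie in maximal discrete subgroups. Besides the MIF groups, they include all groups with trivial amenable radical, all infinite simple groups, and direct products of these. The statement for all i.c.c.\ groups turns out to be false: by Theorem \ref{counter}, no maximal discrete subgroup contains $\mathbb Z/2\wr S_\infty$. On the other hand, $S_\infty$ is maximal discrete by Theorem \ref{sym}, so both answers to the question of Alekseev and Thom occur among i.c.c.\ groups. We do not know whether our condition is necessary for the mere existence of a maximal discrete subgroup containing $G$.

We follow the strategy of \cite{AT}, but do not use freeness. Commutators already contract when the Fourier supports of two unitaries are in general position. The difficulty is to reach such a position while keeping the commutator non-trivial, and we reduce this to a problem about finite subsets of $G$. As a by-product, our condition holds if and only if $LG$ has no non-trivial $G$-invariant abelian subalgebra. The absence of such subalgebras was known for groups with trivial amenable radical by Amrutam, Hartman and Oppelmayer \cite{AHO}, and for $S_\infty$ by Jiang and Zhou \cite{JZ}. Comparing the Fourier expansion of an element with those of its conjugates is a familiar tool in that subject, see \cite{AJ,CDS}.

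\section{Preparations using permutation groups}

Let $G$ be a group. We write $\cj{g}{x}=gxg^{-1}$, $\cj{A}{x}=\{\cj{a}{x}\mid a\in A\}$ and $[x,y]=xyx^{-1}y^{-1}$, and $C(\cdot)$ denotes the centralizer in $G$. Orbits in $G$ always refer to conjugation. An FC-group is a group whose conjugacy classes are all finite. We call $G$ \emph{normally i.c.c.}\ if all its normal subgroups are i.c.c., where the trivial group counts as i.c.c. The elements with finite conjugacy class in any group form a characteristic FC-subgroup. Thus $G$ is normally i.c.c.\ if and only if it has no non-trivial normal FC-subgroup.

We will often use the following form of B.~H.~Neumann's covering lemma \cite{N}.

\begin{lemma}\label{neumann}
Let a group $H$ act on a set, and let $A,B$ be finite subsets. Let $A_0$ be the set of points of $A$ with finite orbit. There are $h_1,h_2,\ldots\in H$ fixing $A_0$ pointwise such that the sets $h_i(A\setminus A_0)$ are pairwise disjoint and disjoint from $B$.
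\end{lemma}

\begin{lemma}\label{central}
Let $G$ be normally i.c.c.\ and let $N$ be a normal subgroup. Every element of $G$ with finite $N$-orbit centralizes $N$. Moreover, $N\cap C(N)=1$, and $NC(N)$ has no finite orbit in $G\setminus\{1\}$.
\end{lemma}
\begin{proof}
The elements with finite $N$-orbit form a normal subgroup $W$, and $[W,N]\subset W\cap N=1$. An element with finite $NC(N)$-orbit therefore lies in the center of $C(N)$, which is trivial.
\end{proof}

The next lemma is in the spirit of Trofimov's work on bounded automorphisms of graphs \cite{T}. The second half of its proof is the usual argument for Dietzmann's lemma.

\begin{lemma}\label{bounded}
Let $G$ be normally i.c.c.\ and let $Z\subset G\setminus\{1\}$ be non-empty, symmetric and conjugation-invariant. Then $\cj{Z}{z}$ is infinite for some $z\in Z$.
\end{lemma}
\begin{proof}
Suppose not, and fix $w\in Z$. The group $P=\langle Z\rangle$ is i.c.c. Join each $w'\in\cj{P}{w}$ to the elements of $\cj{Z}{w'}$. This gives a connected, locally finite graph on which $P$ acts by automorphisms.

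For $z\in Z$, the sets $A=\{[z,y]\mid y\in Z\}\setminus\{1\}$ and $B=\{[y,w]\mid y\in Z\}\setminus\{1\}$ are finite. By Lemma \ref{neumann} there is $a\in P$ with $A\cap\cj{a}{B}=\varnothing$, and then $[z,\cj{a}{w}]=1$. So $z$ fixes a vertex, and hence all its orbits in the graph are finite.

Choose $z_1,\dots,z_r\in Z$ with $\cj{Z}{w}=\{\cj{z_1}{w},\dots,\cj{z_r}{w}\}$, and $m\geq1$ with $z_i^m\in C(w)$ for all $i$. Write a given vertex as $\cj{y_1\cdots y_k}{w}$ with $y_j\in Z$ and $k$ minimal. We can replace the last letter by some $z_i$ and move it to the left past the letters not yet treated, which only conjugates them. Repeating this, we may assume that every letter is one of the $z_i$. If some $z_i$ occurred $m$ times, we could move these occurrences to the right end and delete them. Hence $k<rm$, so $\cj{P}{w}$ is finite. This is a contradiction.
\end{proof}

We aim to move a finite set into general position without making it permute with its original copy. For the rest of this section, let $G$ be normally i.c.c., and let $S,F\subset G\setminus\{1\}$ be finite with $S=S^{-1}\neq\varnothing$. We put $S_g=\cj{g}{S}$ and $F_g=\cj{g}{F}$, and we suppose, in order to reach a contradiction, that for all $g,h\in G$
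\begin{equation}\label{perm}
F_g\cap F_h=\varnothing\quad\Longrightarrow\quad S_gS_h=S_hS_g.
\end{equation}
For a finite set $K\subset G\setminus\{1\}$, let $X_K$ be the union of all $S_g$ with $F_g\cap K=\varnothing$. This set is symmetric, and $\cj{g}{X_K}=X_{\cj{g}{K}}$. We put $X=X_\varnothing$ and $N=\langle X\rangle$, and we call $x\in G$ \emph{$K$-bounded} if $\cj{X_K}{x}$ is finite.

\begin{lemma}\label{exists}
Some $x\in N\setminus\{1\}$ is $K$-bounded for some $K$.
\end{lemma}
\begin{proof}
Suppose not, put $n=|S|$, and let $x\in N\setminus\{1\}$. For every $K$ we can choose $g_K\in G$ and $t_K\in S_{g_K}$ with $F_{g_K}\cap K=\varnothing$ and $t_K^{-1}xt_K\notin K$. Let $\omega$ be an ultrafilter on the set of all $K$ such that each element of $G\setminus\{1\}$ lies in $\omega$-almost every $K$. In the ultrapower $G^\omega\supset G$, the ultraproduct $T$ of the sets $S_{g_K}$ has $n$ elements and contains $t=[(t_K)_K]$. By \eqref{perm} we have $S_hT=TS_h$ for all $h\in G$, so $N$ permutes the cosets $t'G$ with $t'\in T$. The element $x$ moves $tG$, because $t^{-1}xt\notin G$. Thus the homomorphisms $N\to\Sym(n)$ separate points. In particular, $N$ is locally finite and residually finite.

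Let $g\in G$, and let $N_0$ be a normal subgroup of finite index in $N$. By Lemma \ref{central}, $N_0C(N)$ has no finite orbit in $G\setminus\{1\}$. So there are $a\in N_0$ and $c\in C(N)$ with $F\cap F_{acg}=\varnothing$. Since $S_{acg}=\cj{a}{S_g}$, it follows from \eqref{perm} that $SS_g$ and $S_gS$ have the same image in $N/N_0$. As $N_0$ was arbitrary, $SS_g=S_gS$. Hence the finite group $Q=\langle S\rangle$ permutes with all its conjugates.

A subgroup of a finite group that permutes with all its conjugates is subnormal \cite[Theorem 2.8]{I}. Let $L$ be a simple subnormal subgroup of $Q$. Then any finitely many $G$-conjugates of $L$ are subnormal in a common finite subgroup of $N$. Let $R$ be the normal closure of $L$ in $G$.

Distinct non-abelian simple subnormal subgroups of a finite group commute \cite[Theorem 9.4]{I}. So if $L$ is non-abelian, then $R$ is an FC-group. If $L$ has prime order $p$, then $R$ is a $p$-group, since subnormal $p$-subgroups of a finite group lie in its largest normal $p$-subgroup. The images of $R$ in $\Sym(n)$ then have bounded nilpotency class, so $R$ is nilpotent and has non-trivial center. In both cases $G$ is not normally i.c.c.
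\end{proof}

\begin{lemma}\label{class}
There are a conjugacy class $\Omega$ of $G$, an integer $r$, and finite $C(h)$-invariant sets $D(h)\subset\Omega$ for $h\in\Omega$, with the following properties.
\begin{enumerate}
\item The set $\cj{X}{h}$ is infinite for every $h\in\Omega$.
\item Each $t\in X$ satisfies $\cj{t}{h}\in D(h)$ for all but at most $r$ elements $h\in\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $\varnothing$-bounded elements form a normal subgroup $W$. By induction on $l$, the set $\cj{X^l}{z}$ is finite for all $z\in W$ and all $l$. If $1\neq z\in W\cap N$, then all conjugates of $z^{\pm1}$ lie in $W\cap X^l$ for some $l$, contrary to Lemma \ref{bounded}. So $W\cap N=1$ and $W\subset C(N)$. Therefore $W$ meets the normal subgroup $\tilde N=C(C(N))\supset N$ trivially.

By Lemma \ref{exists}, we can choose $K$ of least cardinality such that some $x\in\tilde N\setminus\{1\}$ is $K$-bounded. We have just seen that $K\neq\varnothing$.

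We claim that for every $K$-bounded $y\in\tilde N\setminus\{1\}$, all elements of $K$ have finite $C(y)$-orbits. Let $K_0$ be the set of those that do. By Lemma \ref{neumann} there are $c_0,\dots,c_{|F|}\in C(y)$ such that the sets $\cj{c_i}{K}$ meet pairwise in $K_0$. If $F_g$ misses $K_0$, then it misses one of these sets. Thus $X_{K_0}\subset\bigcup_i\cj{c_i}{X_K}$, and so $y$ is $K_0$-bounded. Minimality gives $K_0=K$, as claimed.

Let $k\in K$. By the claim, $k$ has a finite orbit under $C(x)\supset C(N)$, so $k\in\tilde N$ by Lemma \ref{central}. Since $X_K$ is covered by finitely many left cosets of $C(x)$, the element $k$ is also $K$-bounded. Applying the claim to $k$, we see that $K$ has only finitely many $C(k)$-conjugates. As this holds for all $k\in K$, there is $m$ such that each element of $G$ lies in at most $m$ conjugates of $K$.

Now fix $k\in K$ and let $\Omega$ be its conjugacy class. Property (1) holds because $\Omega\subset\tilde N\setminus\{1\}$. For $h\in\Omega$, put
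$$D(h)=\{\cj{t}{h}\mid t\in X_{\cj{g}{K}}\text{ for some $g$ with }\cj{g}{k}=h\}.$$
At most $m$ sets $\cj{g}{K}$ occur here, and $h$ is bounded for each of them. So $D(h)$ is finite, and it is clearly $C(h)$-invariant. If $t\in S_a$ and $\cj{t}{h}\notin D(h)$, then $F_a$ meets a conjugate of $K$ containing $h$. This leaves at most $r=m|F||K|$ possibilities for $h$.
\end{proof}

We can now show that \eqref{perm} is impossible.

\begin{theorem}\label{group}
Let $G$ be normally i.c.c., and let $S,F\subset G\setminus\{1\}$ be finite with $S=S^{-1}\neq\varnothing$. Then there is $g\in G$ with $F\cap\cj{g}{F}=\varnothing$ and $S\cdot\cj{g}{S}\neq\cj{g}{S}\cdot S$.
\end{theorem}
\begin{proof}
Otherwise \eqref{perm} holds, and we take $\Omega$, $r$ and $D$ from Lemma \ref{class}. For $h\in\Omega$, let $[h]$ be the set of $h'\in\Omega$ such that $h$ has a finite $C(h')$-orbit. If $[h]$ contained distinct elements $h_0,\dots,h_r$, then by (2) the set $X$ would be covered by finitely many left cosets of the groups $C(h_i)$. Then $\cj{X}{h}$ would be finite, contrary to (1).

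So $[h]$ is finite. Being $C(h)$-invariant, it consists of elements with finite $C(h)$-orbit. Hence $h'\in[h]$ if and only if $C(h)$ and $C(h')$ are commensurable. The sets $[h]$ thus form a $G$-invariant partition $\Sigma$ of $\Omega$, and $D(h)\subset[h]$. The action of $G$ on $\Sigma$ has three properties. Each $t\in X$ moves at most $r$ points, by (2). Each point is moved by some $t\in X$, by (1). Finally, the stabilizer of $[h]$ contains $C(h)$, so it has no finite orbit in $\Sigma\setminus\{[h]\}$.

We claim that every $h\in\Omega$ acts trivially on $\Sigma$. Suppose that $hq=q'\neq q$, and put $p=[h]$. Since $h$ fixes $p$, we have $q'\neq p$. Choose $t\in X$ moving $q'$, and let $T$ be the finite set of the other points moved by $t$. By Lemma \ref{neumann} there are $g_1,g_2,\ldots$ fixing $q'$ such that the sets $g_iT$ are pairwise disjoint and avoid $p$ and $q$. Then $t_i=\cj{g_i}{t}$ fixes $p$ and $q$, and the points $t_iq'\in g_iT$ are distinct. But
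$$t_iq'=t_ihq=(\cj{t_i}{h})q,$$
and $\cj{t_i}{h}$ lies in the finite set $p$. This contradiction proves the claim.

Thus the generators of $\langle\Omega\rangle$ have finite conjugacy classes in $\langle\Omega\rangle$. So this group is a non-trivial normal FC-subgroup of $G$, which is the desired contradiction.
\end{proof}

\section{Consequences for group von Neumann algebras}

Let $\tau$ be the canonical trace of $LG$ and $\|x\|_2=\tau(x^*x)^{1/2}$. As in \cite{AT}, we metrize $\PU(LG)={\rm U}(LG)/S^1$ by the length function
$$\bar\ell(u)=\min_{|\lambda|=1}\|\lambda-u\|_2=\sqrt{2-2|\tau(u)|}.$$
The \emph{gap} of a subgroup is the infimum of $\bar\ell$ over its non-trivial elements. A subgroup is discrete if and only if its gap is positive. A family of subgroups is \emph{uniformly discrete} if their gaps have a positive lower bound. We call a group of unitaries discrete if its image in $\PU(LG)$ is.

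\begin{lemma}\label{fourier}
Let $G$ be normally i.c.c., let $x\in LG$ be self-adjoint and not a scalar, and let $F\subset G\setminus\{1\}$ be finite. Then there is $g\in G$ such that $F\cap\cj{g}{F}=\varnothing$ and $x$ does not commute with $\cj{g}{x}$.
\end{lemma}
\begin{proof}
We may assume that $\tau(x)=0$. Write $x=\sum_h x_hh$, let $\alpha=\max_h|x_h|$, and let $S$ be the finite symmetric set on which this maximum is attained. Then $\beta=\sup_{h\notin S}|x_h|<\alpha$. Choose a finite symmetric set $E\supset S$ such that $y=\sum_{h\in E}x_hh$ satisfies
$$\eta:=2\|x\|_2\|x-y\|_2<\alpha(\alpha-\beta)/2.$$
Enlarge $F$ so that it contains $EE\setminus\{1\}$, and take $g$ from Theorem \ref{group}.

Multiplication is injective on $E\times\cj{g}{E}$. Hence the Fourier coefficients of $y\cdot\cj{g}{y}$ have modulus $\alpha^2$ on $S\cdot\cj{g}{S}$ and at most $\alpha\beta$ elsewhere. By the Cauchy--Schwarz inequality, those of $x\cdot\cj{g}{x}$ differ from them by at most $\eta$. So $S\cdot\cj{g}{S}$ is exactly the set on which the coefficients of $x\cdot\cj{g}{x}$ have modulus greater than $\alpha(\alpha+\beta)/2$. In the same way $\cj{g}{x}\cdot x$ determines $\cj{g}{S}\cdot S$. As these two sets differ, so do the two products.
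\end{proof}

\begin{lemma}\label{gap}
Let $G$ be normally i.c.c. Every discrete subgroup $\Gamma\subset\PU(LG)$ containing $G$ has gap at least $1/2$.
\end{lemma}
\begin{proof}
Suppose that the gap $\delta$ is less than $1/2$. Then $\Gamma$ has a non-trivial element $u$ with $2\bar\ell(u)^2<\delta$, which we lift to a unitary with $\tau(u)>0$. Put $a=(u-1)^*(u-1)$, so that $\tau(a)=\bar\ell(u)^2$. For $v=\cj{g}{u}$ we have
$$\|1-[u,v]\|_2\leq\|(u-1)(v-1)\|_2+\|(v-1)(u-1)\|_2=2\,\tau(a\cdot\cj{g}{a})^{1/2}.$$
Approximate $a$ in $2$-norm by a truncation $b$ of its Fourier series to $F\cup\{1\}$, where $F\subset G\setminus\{1\}$ is finite and symmetric. If $F\cap\cj{g}{F}=\varnothing$, then $\tau(b\cdot\cj{g}{b})=\tau(a)^2$. So for $F$ large enough, $\|1-[u,v]\|_2<\delta$ for all such $g$.

It follows that $uvu^*=\lambda v$ for a scalar $\lambda$, and $\lambda=1$ because $\tau(v)\neq0$. Thus the real and imaginary parts of $u$ commute with their conjugates by all $g$ with $F\cap\cj{g}{F}=\varnothing$. One of these two parts is not a scalar, which contradicts Lemma \ref{fourier}.
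\end{proof}

For the converse we need two constructions of discrete abelian groups with short elements. The first is the standard bound for the minimum distance of Reed--Muller codes.

\begin{lemma}\label{poly}
Let $p$ be prime and $\theta>0$. Let $(x_i)_i$ be infinitely many independent random variables in $\mathbb F_p$, each taking every value with probability at least $\theta$. Let $P_d$ be the group of functions $e^{2\pi if/p}$, where $f$ is a polynomial over $\mathbb F_p$ of degree at most $d$ in these variables. Then $P_d$ is discrete, and its gap tends to $0$ as $d\to\infty$.
\end{lemma}
\begin{proof}
Let $f$ be non-constant, with all exponents less than $p$. A monomial of top degree involves at most $d$ variables, and $f$ remains non-constant however we fix the other variables. So $f$ avoids any given value with probability at least $\theta^d$, which gives discreteness. On the other hand, a product of $d$ distinct variables is non-constant, and it is non-zero with probability at most $(1-\theta)^d$.
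\end{proof}

The second construction deals with torsion-free groups. We write $\mathbb T=\mathbb R/\mathbb Z$ and denote Haar probability measures by $\mu$.

\begin{lemma}\label{random}
For $0<\beta<1$ and $\eta>0$ there is a Borel set $B\subset\mathbb T$ such that $\beta/2\leq\mu(B)\leq\beta$, $|\widehat{1_B}(j)|\leq\eta$ for all $j\neq0$, and
$$Y_{m,n}:=\mu\{x\mid mx\in B,\ nx\in B\}\leq2\mu(B)^2$$
for all distinct non-zero integers $m,n$.
\end{lemma}
\begin{proof}
It suffices to consider coprime $m,n$. Cut $\mathbb T$ into $M$ equal arcs, and include each in $B$ independently with probability $\rho=3\beta/4$. The expectation of $\widehat{1_B}(j)$ is $\rho$ for $j=0$ and zero otherwise. The expectation of $Y_{m,n}$ is at most $\rho^2+2/M$, since $mx$ and $nx$ lie in the same arc with probability at most $2/M$.

Changing one arc changes each of these quantities by at most $2/M$. By the bounded differences inequality \cite{M}, a deviation from the mean by a fixed amount has probability exponentially small in $M$. So for large $M$, some $B$ satisfies all the conditions with $|j|,|m|,|n|\leq M^2$.

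The remaining conditions follow for large $M$ from the trivial bound $|\widehat{1_B}(j)|\leq M/|j|$. Indeed, if for instance $|m|>M^2$, then the Cauchy--Schwarz inequality gives
$$Y_{m,n}=\sum_{k\in\mathbb Z}\widehat{1_B}(kn)\,\widehat{1_B}(-km)\leq\mu(B)^2+2/M.\qedhere$$
\end{proof}

The next proof isolates a single event by pairwise independence, as in \cite{VV}.

\begin{lemma}\label{torsionfree}
Let $V$ be a non-trivial torsion-free abelian group. Then $LV=L^\infty(\widehat V)$ contains ${\rm Aut}(V)$-invariant discrete groups of $\pm1$-valued functions with arbitrarily small gap.
\end{lemma}
\begin{proof}
We view each $\chi\in V\setminus\{0\}$ as a measure-preserving map $\widehat V\to\mathbb T$. For a function $f$ on $\mathbb T$ and a finite set $A\subset V\setminus\{0\}$, put $f_A=\prod_{\chi\in A}f\circ\chi$. Fix $0<\beta_0\leq1/220$ and let $\beta_k=11^{-k}\beta_0$.

We choose sets $B_k$ inductively by Lemma \ref{random}, with $\beta=\beta_k$, such that $w_k=\prod_{j<k}(1-2\cdot1_{B_j})$ satisfies
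\begin{equation}\label{uniform}
\Big|\int(w_k)_A\cdot\big(1_{B_k}\circ\chi-\mu(B_k)\big)\,d\mu\Big|\leq\mu(B_k)/5
\end{equation}
whenever $|A|\leq1/\beta_k$ and $\chi\neq0$. To do so, take a trigonometric polynomial $q$ with $|q|\leq1$ and $\|w_k-q\|_1\leq\beta_k^2/20$. Then $\|(w_k)_A-q_A\|_1\leq\beta_k/20$. The sum of the moduli of the Fourier coefficients of $q_A$ is bounded by a constant $C_k$ independent of $A$. The choice $\eta=\beta_k/(20C_k)$ now gives \eqref{uniform}.

The functions $w_k$ converge almost everywhere to a function $w$, which equals $1$ outside a set of measure at most $2\beta_0$. The functions $w_A$ form an ${\rm Aut}(V)$-invariant group. It remains to show that for $A\neq\varnothing$ and $\sigma=\pm1$, the set $D=\{w_A\neq\sigma\}$ has measure at least $\beta_0/4$.

Let $k$ be minimal with $|A|\beta_k\leq1/20$. Then $c=|A|\mu(B_k)$ satisfies $\beta_0/2\leq c\leq1/20$. Put $E_\chi=\chi^{-1}(B_k)$ for $\chi\in A$. Two distinct elements of $A$ are either linearly independent, and hence independent as random variables, or distinct multiples of a common element. In both cases $\mu(E_\chi\cap E_{\chi'})\leq2\mu(B_k)^2$. So the points lying in exactly one $E_\chi$ form a set of measure at least $c-2c^2$.

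Let $T$ be the union of the sets $\chi^{-1}(B_j)$ with $\chi\in A$ and $j>k$, so that $\mu(T)\leq c/5$. Put $d=\mu(D\cup T)$ and $W=\{(w_k)_A\neq\sigma\}$. A point outside $D\cup T$ lies in $W$ if and only if it lies in an odd number of the sets $E_\chi$. In particular, $\mu(W)\leq c+d$. Since $1_W=(1-\sigma(w_k)_A)/2$, we obtain from \eqref{uniform} that
$$c-2c^2-d\leq\sum_{\chi\in A}\mu(W\cap E_\chi)\leq c\,\mu(W)+c/10\leq c(c+d)+c/10.$$
As $c\leq1/20$, this gives $d\geq5c/7$. Hence $\mu(D)\geq5c/7-c/5\geq c/2\geq\beta_0/4$.
\end{proof}

\begin{proposition}\label{converse}
If $G$ is not normally i.c.c., then $\PU(LG)$ has discrete subgroups containing $G$ with arbitrarily small gap.
\end{proposition}
\begin{proof}
If $G$ is not i.c.c., take a central projection $e\neq0,1$ in $LG$ and put $z=e+e^{2\pi i/n}(1-e)$. The group $\langle G,z\rangle$ is discrete, since it contains $G$ with finite index, and $0<\bar\ell(z)\leq2\pi/n$.

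Now let $G$ be i.c.c., with a non-trivial normal FC-subgroup $N$. We first find an infinite normal subgroup $V$ of $G$ of one of the following types:
\begin{enumerate}
\item[(a)] torsion-free abelian;
\item[(b)] elementary abelian of prime exponent $p$;
\item[(c)] the direct sum of the conjugates of a finite group $L$ with trivial center.
\end{enumerate}
If $N$ has non-trivial center, we find $V$ of type (a) or (b) inside it. An FC-group with trivial center is a union of finite normal subgroups \cite[Section 14.5]{R}, so in the other case $N$ has a finite minimal normal subgroup $L$. Distinct $G$-conjugates of $L$ commute, and they generate a group of type (b) or (c). In each case $V$ is infinite because $G$ is i.c.c.

In case (a), let $\Lambda$ be given by Lemma \ref{torsionfree}, and put $p=2$. In case (b), let $\Lambda=P_d$ as in Lemma \ref{poly}, where $d\geq1$ and the variables are the coordinates on $\widehat V$ given by a basis of $V$. In case (c), let $p=2$ and $\Lambda=P_d$, where the variables are the independent projections $|L|^{-1}\sum_{h\in L'}h$ for the conjugates $L'$ of $L$. In every case $\Lambda$ is a $G$-invariant discrete group of exponent $p$ in the center of $LV$, and its gap can be made arbitrarily small. It contains all central elements of $V$ of order $p$.

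We show that $\Lambda G$ is discrete. Let $\lambda\in\Lambda$ and $g\in G$, with $\bar\ell(\lambda g)$ sufficiently small. Then $\tau(\lambda g)\neq0$, so $g\in V$. The group elements $g^p=(\lambda g)^p$ and $[g,v]=[\lambda g,v]$, for $v\in V$, have length less than $\sqrt2$ and are therefore trivial. Hence $g\in\Lambda$, and $\lambda g$ is a scalar since $\Lambda$ is discrete.
\end{proof}

Putting the two directions together gives the main result.

\begin{theorem}\label{main}
For a group $G$, the following are equivalent.
\begin{enumerate}
\item Every normal subgroup of $G$ is i.c.c.
\item Every discrete subgroup of $\PU(LG)$ containing $G$ has gap at least $1/2$.
\item The discrete subgroups of $\PU(LG)$ containing $G$ are uniformly discrete.
\item The only abelian von Neumann subalgebra of $LG$ normalized by $G$ is $\mathbb C$.
\end{enumerate}
If these conditions hold, then $G$, and indeed every discrete subgroup containing $G$, lies in a maximal discrete subgroup of $\PU(LG)$.
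\end{theorem}
\begin{proof}
Lemma \ref{gap} shows that (1) implies (2), which implies (3). Proposition \ref{converse} shows that (3) implies (1). Lemma \ref{fourier} with $F=\varnothing$ shows that (1) implies (4). If a normal subgroup $N$ is not i.c.c., then the center of $LN$ violates (4). Finally, by (2) the union of a chain of discrete subgroups containing $G$ has gap at least $1/2$, so Zorn's lemma applies.
\end{proof}

\begin{corollary}
Suppose that $G$ is MIF, or has trivial amenable radical, or is infinite and simple, or is a direct product of such groups. Then $G$ lies in a maximal discrete subgroup of $\PU(LG)$.
\end{corollary}
\begin{proof}
If $x\neq1$ has exactly $m$ conjugates in a normal subgroup containing it, then $[x,[t,x]^{m!}]$ is a non-trivial mixed identity in the variable $t$. FC-groups are amenable, and no infinite simple group is an FC-group. A normal FC-subgroup of a product projects to a normal FC-subgroup of each factor. So (1) holds in every case.
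\end{proof}

\begin{remark}
We do not claim that the constant $1/2$ is optimal. For MIF groups, \cite{AT} gives the better constant $1/\sqrt2$.
\end{remark}

\section{Further results}

In this section we study the groups $S_\infty$ and $H_\infty=\mathbb Z/2\wr S_\infty=(\bigoplus_{\mathbb N}\mathbb Z/2)\rtimes S_\infty$. Both are countable, locally finite and i.c.c., so both generate the hyperfinite ${\rm II}_1$-factor. They are the unions of the groups $S_n=\Sym(n)$ and $H_n=\mathbb Z/2\wr S_n$.

We identify the group algebra of $\bigoplus_{\mathbb N}\mathbb Z/2$ with the algebra $\mathcal A$ of functions on $\{0,1\}^{\mathbb N}$ that depend on finitely many coordinates. The generators correspond to the functions $(-1)^{x_j}$. An element of $\mathbb CH_n$ is then a sum $\sum_{g\in S_n}u_gg$ with functions $u_g$ on $\{0,1\}^n$, and it lies in $\mathbb CS_n$ when these functions are constant. The last step of the next proof is the classical integrality argument for units in group rings, see \cite{Hi}.

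\begin{lemma}\label{monomial}
Let $G$ be $S_\infty$ or $H_\infty$, and let $\Gamma\subset\PU(LG)$ be a discrete subgroup containing $G$. Then $\Gamma$ lifts isomorphically to a group of unitaries in $\mathbb CG$ containing $G$. If $u=\sum_{g\in S_n}u_gg$ belongs to this lift, then for each $x\in\{0,1\}^n$ exactly one of the numbers $u_g(x)$ is non-zero, and it has modulus one.
\end{lemma}
\begin{proof}
Write $G_n$ for $S_n$ or $H_n$, and let $\delta$ be the gap of $\Gamma$. Let $u$ be a unitary representing an element of $\Gamma$. For large $n$, its orthogonal projection $u'$ to $\mathbb CG_n$ is non-zero and satisfies $\|u-u'\|_2<\delta/2$. If $s\in S_\infty$ fixes $1,\dots,n$, then $\|\cj{s}{u}-u\|_2<\delta$, so $\cj{s}{u}$ is a multiple of $u$. Projecting to $\mathbb CG_n$ shows that $\cj{s}{u}=u$. Every element of $G\setminus G_n$ has an infinite orbit under these permutations, and hence $u\in\mathbb CG_n$.

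We obtain the lift, again denoted by $\Gamma$, by normalizing each $u$ to have augmentation $1$. Each $\Gamma\cap\mathbb CG_n$ is a discrete subgroup of a compact group, so all elements of $\Gamma$ have finite order.

Next we show that each $u_g(x)$ is a sum of roots of unity. Replacing $u$ by $ug^{-1}$, we may assume that $g=1$. Let $m=2^n-1$. Partition $\{1,\dots,m\}$ into sets $I_1,\dots,I_n$ with $i\in I_i$ and $|I_i|=2^{i-1}$, and let $h\in S_m$ have these sets as its cycles. For $g\in S_n$, the $gh$-invariant subsets of $\{1,\dots,m\}$ are the unions $\bigcup_{i\in J}I_i$ with $gJ=J$. The size of such a union determines $J$.

Let $\pi_k$ be the permutation representation of $S_m$ on the subsets of size $k$, regarded as a representation of $H_m$ through the quotient map. We get
$$\prod_{i=1}^n{\rm tr}\,\pi_{2^{i-1}}(gh)=\begin{cases}1&\text{if }g=1,\\0&\text{if }g\in S_n\setminus\{1\}.\end{cases}$$
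Let $\rho$ be the representation of $H_m$ on the functions on $\{y\in\{0,1\}^m\mid\sum_jy_j=\sum_ix_i2^{i-1}\}$, where $\mathcal A\cap\mathbb CH_m$ acts by multiplication and $S_m$ permutes the coordinates. Exactly one point of this set is fixed by $h$, and its first $n$ coordinates are those of $x$. Hence the trace of $uh$ in $\rho\otimes\bigotimes_{i=1}^n\pi_{2^{i-1}}$ equals $u_1(x)$. Since $uh\in\Gamma$ has finite order, this trace is a sum of roots of unity.

Finally, $uu^*=1$ gives $\sum_g|u_g(x)|^2=1$. All these numbers lie in a cyclotomic field, whose Galois automorphisms commute with complex conjugation. For a non-zero algebraic integer $\alpha$ in this field, the average of $|\sigma(\alpha)|^2$ over the Galois group is at least $1$, by the inequality of arithmetic and geometric means. Averaging the equation shows that only one of its terms is non-zero.
\end{proof}

For $G=S_\infty$ the functions $u_g$ are constant, and we obtain an explicit maximal discrete subgroup of the projective unitary group of the hyperfinite factor.

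\begin{theorem}\label{sym}
The group $S_\infty$ is a maximal discrete subgroup of $\PU(LS_\infty)$.
\end{theorem}

For $H_\infty$ the same lemma leads to the opposite conclusion.

\begin{theorem}\label{counter}
The i.c.c.\ group $H_\infty=\mathbb Z/2\wr S_\infty$ is not contained in any maximal discrete subgroup of $\PU(LH_\infty)$.
\end{theorem}
\begin{proof}
Let $\Gamma\supset H_\infty$ be discrete with gap $\delta$, and lift it as in Lemma \ref{monomial}. For $u\in\Gamma$, let $c_u(x)$ be the permutation $g$ with $u_g(x)\neq0$. Then $ufu^*=f\circ\theta_u$ for $f\in\mathcal A$, where $\theta_u(x)=c_u(x)^{-1}x$. If $u\in\mathbb CH_n$, then $\theta_u$ is a bijection of $\{0,1\}^n$ that preserves the number of ones. Let $\Lambda=\Gamma\cap\mathcal A$, and let $\Gamma_0$ be the normal subgroup of those elements of $\Gamma$ that commute with $\mathcal A$.

\emph{The elements of $\Lambda$ have bounded degree.} Each $\lambda\in\Lambda$ is uniquely a finite product $\prod_Ia_I^{x_I}$, where $x_I=\prod_{i\in I}x_i$ and $a_I\in S^1$. Its degree is the largest $|I|$ with $a_I\neq1$. For $\lambda=(-1)^f$ this is the degree of $f$ as a multilinear polynomial over $\mathbb F_2$.

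Suppose that $\lambda$ depends on the first $n$ coordinates and has degree $|I|=d\geq1$, with $a_I\neq1$. For each $i\in I$ in turn, divide the function by its conjugate under the transposition $(i,n+i)$. This removes all monomials not containing $I$. What remains is $a_I$ raised to the power $\prod_{i\in I}(x_i-x_{n+i})$. This element of $\Lambda$ is non-constant and equals $1$ outside a set of measure $2^{-d}$. Hence $\delta\leq2\cdot2^{-d/2}$, and the degrees are bounded by some $d_0$.

\emph{We have $\Gamma=\Gamma_0S_\infty$.} Since $u(-1)^{x_j}u^*\in\Lambda$, the polynomials $x_j\circ\theta_u$ have degree at most $d_0$. Let $f=x_j\circ\theta_u$ have the largest degree $d$ among them, where $u\in\mathbb CH_n$ and $j\leq n$. Choose pairwise disjoint sets $J_1,\dots,J_n\subset\mathbb N$ of size $n$ with $i\in J_i$. Let $v_i$ be the conjugate of $u$ by a permutation that maps $\{1,\dots,n\}$ onto $J_i$ and $j$ to $i$.

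Conjugation by $v_1\cdots v_nu$ takes $(-1)^{x_j}$ to $(-1)^{f(f_1,\dots,f_n)}$, where the $f_i$ are copies of $f$ in disjoint sets of variables. This polynomial has degree $d^2$, because distinct monomials of $f$ contribute distinct monomials of that degree. So $d^2\leq d$, and every $\theta_u$ is affine over $\mathbb F_2$. An affine bijection preserving the number of ones is a permutation of the coordinates, which proves the assertion.

\emph{The center of $\Gamma_0$ is $\Lambda$.} For $u,v\in\Gamma_0$ we have $c_u(x)x=x$, and therefore $c_{uv}(x)=c_u(x)c_v(x)$. Let $u\in\Gamma_0\cap\mathbb CH_n$ with $u\notin\mathcal A$. Then $c_u(y)$ moves some $i$ for some $y\in\{0,1\}^n$. Let $v=\cj{s}{u}$, where $s\in S_\infty$ fixes $i$ and moves the rest of $\{1,\dots,n\}$ outside $\{1,\dots,n\}$. Choose $x$ such that both $x$ and $s^{-1}x$ begin with $y$. The supports of $c_u(x)$ and $c_v(x)$ meet exactly in $i$, so these permutations do not commute. Thus $u$ is not central in $\Gamma_0$.

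\emph{The group $\Gamma$ is not maximal.} Let $d>d_0$, and let $P_d\subset\mathcal A$ be the group from Lemma \ref{poly} with $p=2$. It is normalized by $\Gamma=\Gamma_0S_\infty$. It is not contained in $S^1\Gamma$, since it has elements of degree $d$. We show that $P_d\Gamma$ is discrete.

Let $w=\lambda u$ with $\lambda\in P_d$ and $u\in\Gamma$, and suppose that $\bar\ell(w)<\delta/2$. For $v\in\Gamma_0$, the element $[u,v]=[w,v]$ of $\Gamma$ has length less than $\delta$, so it is trivial. As $\Gamma_0$ contains all $(-1)^{x_j}$, it follows that $u$ lies in $\Gamma_0$ and is central there. So $u\in\Lambda$. Then $u^2=w^2$ has length less than $\delta$, and $u^2=1$. Thus $u$ is $\pm1$-valued of degree at most $d_0$, and $w\in P_d$. Since $P_d$ is discrete, so is $P_d\Gamma$.
\end{proof}

The group $H_\infty$ has an infinite abelian normal subgroup, as Theorem \ref{main} would lead one to expect. Our results leave open whether such a subgroup is always an obstruction.

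\begin{question}
Is there a group $G$ that is not normally i.c.c.\ but lies in a maximal discrete subgroup of $\PU(LG)$?
\end{question}

\end{document}
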